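\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\def\C{\mathbb C}
\def\T{\mathcal T}
\def\Hk{\mathcal H}
\def\eps{\varepsilon}
\def\ev{\operatorname{ev}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Classification of $\pi$-type KP hierarchies\\ and interpolation by their tau functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Li attached a $\pi$-type KP hierarchy to every Young diagram $\pi$. In this paper we classify these hierarchies under all polynomial changes of the times. Diagrams with at most two boxes give the KP hierarchy. The other hierarchies are inequivalent to KP and to one another, except that conjugate diagrams with an even number of boxes give equivalent hierarchies. We then prove that, when $\pi$ has at least three boxes, the tau functions represent every residue class modulo every ideal of finite codimension. Hence they satisfy no nontrivial differential or difference equation of finite order, in any coordinates. For two boxes the same is true of equations in finitely many of the original times.
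\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification:} 37K10, 05E05, 14M15.

\noindent{\bf Key words:} $\pi$-type KP hierarchy, $\pi$-type symmetric functions, tau functions, changes of times, interpolation.

\section{Introduction}

The Boson-Fermion correspondence identifies the polynomial tau functions of the Kadomtsev-Petviashvili (KP) hierarchy with the decomposable vectors of the Fermionic Fock space \cite{Sato,MJD}. The Pl\"ucker relations then become partial differential equations of finite order, and the Schur functions are their basic solutions.

The $\pi$-type symmetric functions extend the universal orthogonal and symplectic characters to an arbitrary Young diagram $\pi$ \cite{FJKW}. Fauser, Jarvis and King realized them by vertex operators whose modes are free Fermions \cite{FJK1,FJK2}. Wang and Li \cite{WL} used these Fermions to define the $\pi$-type KP hierarchy. They showed that its tau functions are the images of KP tau functions under an operator $L_\pi^\perp$, and they wrote the hierarchy as a system of differential equations of infinite order. The orthogonal and symplectic cases are studied further in \cite{JN,SWC}, and analogues of type B and for universal characters in \cite{Li}. These constructions raise two questions. Which $\pi$-type hierarchies are new, rather than KP or one another in different coordinates? Which equations of finite order do they contain?

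In this paper we answer both questions for every $\pi$.
\begin{itemize}
\item The $\pi$-type and $\rho$-type hierarchies are related by a polynomial change of times exactly when $|\pi|,|\rho|\le2$, or $\rho=\pi$, or $|\pi|$ is even and $\rho$ is the conjugate of $\pi$ (Theorem \ref{class}). This follows from a classification of all hierarchies obtained by conjugating the Fermions with a skewing operator (Theorem \ref{general}).
\item For $|\pi|\ge3$, finitely many derivatives of a tau function at finitely many points can be prescribed freely, in any coordinates. For $|\pi|=2$ this holds in finitely many of the original times. Both thresholds are sharp (Theorem \ref{interp} and Corollary \ref{noeq}).
\end{itemize}

The closest earlier results give sufficient conditions for equivalence. A change of spectral parameter acts on the KP hierarchy by a linear change of times with a quadratic correction; see \cite[Section 6]{Kh} and Kazarian \cite[Theorem 2.5]{Kaz}. Our Proposition \ref{cov} is the adjoint form of this fact, and the equivalence for $|\pi|=2$ is an instance of it. That equivalence is also close to the result of Harnad and Lee \cite{HL} that generalized Schur polynomials, which include the classical group characters, are KP tau functions. To our knowledge the converse for arbitrary polynomial changes of times, the classification for $|\pi|\ge3$ and the interpolation theorem are new.

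Section \ref{s2} fixes the notation for symmetric functions. Section \ref{s3} recalls the KP and $\pi$-type KP hierarchies. The classification is proved in Section \ref{s4}, and the interpolation theorem in Section \ref{s5}.

\section{$\pi$-type symmetric functions and skewing operators}\label{s2}

The facts on symmetric functions used below are in \cite[Chapter I]{Mac}. Put
\[
B=\C[x_1,x_2,\dots],\qquad \partial_n=\frac{\partial}{\partial x_n},\qquad \xi(z)=\sum_{n\ge1}x_nz^n .
\]
Let $\hat\Lambda$ be the ring of formal series in the power sums $p_1,p_2,\dots$. Both $x_n$ and $p_n$ have \emph{weight} $n$ and \emph{degree} $1$. We write $s_\lambda\in\hat\Lambda$ for the Schur function and $S_\lambda\in B$ for its value at $p_n=nx_n$. The conjugate of $\lambda$ is $\lambda'$, and $(a|b)$ is the hook $(a+1,1^b)$.

For $G\in\hat\Lambda$, the skewing operator $G^\perp=G(\partial_1,\partial_2,\dots)$ is well defined on $B$, and $s_\nu^\perp S_\lambda=S_{\lambda/\nu}$. For finite alphabets $Z=(z_1,\dots,z_k)$ and $W$, let $G[Z-W]$ be the value of $G$ at $p_n=\sum_i z_i^n-\sum_j w_j^n$. The series $G[Z]$ for $k=1,2,\dots$ determine $G$. With $\xi(Z)=\sum_i\xi(z_i)$ and $\Delta(Z)=\prod_{i<j}(z_i-z_j)$, we have
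\begin{align}
G^\perp e^{\xi(Z)-\xi(W)}&=G[Z-W]\,e^{\xi(Z)-\xi(W)},\label{eigen}\\
\Delta(Z)e^{\xi(Z)}&=\sum_{\ell(\lambda)\le k}\det\big(z_i^{\lambda_j+k-j}\big)\,S_\lambda,\label{cauchy}\\
e^{\xi(z)-\xi(w)}&=1+(z-w)\sum_{a,b\ge0}z^a(-w)^bS_{(a|b)}.\label{hook}
\end{align}

\begin{dfn}
A \emph{symbol} is a series $G\in\hat\Lambda$ with constant term $1$. For two symbols we write $G\sim H$ if $\log G-\log H=\sum_{n\ge1}c_np_n$ for some constants $c_n$.
\end{dfn}

For a symbol $G$, the operator $G^\perp$ is invertible and fixes $1$. The symbols $G\sim1$ give exactly the translations $x_n\mapsto x_n+c_n$.

For a nonempty Young diagram $\pi$, let $s_\pi[p_n]$ be obtained from $s_\pi$ by $p_m\mapsto p_{mn}$, and set
\begin{equation}\label{Lpi}
L_\pi=\exp\Big(-\sum_{n\ge1}\frac{s_\pi[p_n]}{n}\Big),\qquad\text{so that}\qquad L_\pi[Z]=\prod_T\big(1-Z^T\big).
\end{equation}
Here $T$ runs over the semistandard tableaux of shape $\pi$ with entries at most $k$. In particular $L_\pi[Z]$ is a polynomial. As in \cite{WL} we put $L_\emptyset=1$. The $\pi$-type symmetric functions are $S_\lambda^\pi=L_\pi^\perp S_\lambda$.

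If $|\pi|=d\ge1$, then $\log L_\pi$ has degree $d$, and its part of degree $d$ is
\begin{equation}\label{top}
-\frac{\dim\pi}{d!}\sum_{n\ge1}\frac{p_n^d}{n},
\end{equation}
where $\dim\pi>0$ is the number of standard tableaux of shape $\pi$.

\section{KP hierarchy and $\pi$-type KP hierarchy}\label{s3}

With $[z]=(z,z^2/2,z^3/3,\dots)$, the KP hierarchy is the bilinear equation
\begin{equation}\label{kp}
\operatorname{Res}_z\, e^{\sum_n(x_n-x'_n)z^n}\,\tau(x-[z^{-1}])\,\tau(x'+[z^{-1}])=0.
\end{equation}
Let $\T\subset B$ be the set of its polynomial solutions, including $0$.

Let $V$ be the space of linear forms on $\C[[z]]$ that depend on finitely many coefficients. It has the basis $e_0,e_1,\dots$, where $e_m$ takes the coefficient of $z^m$. For a symbol $G$ and $v_1,\dots,v_k\in V$, define
\begin{equation}\label{tau}
\tau_G(v_1,\dots,v_k)=(v_1\otimes\dots\otimes v_k)\big(\Delta(Z)\,G[Z]\,e^{\xi(Z)}\big)\in B,
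\end{equation}
where $v_i$ acts on the variable $z_i$. By \eqref{eigen} and \eqref{cauchy}, we have $\tau_G=G^\perp\tau_1$ and
\begin{equation}\label{minor}
\tau_1(v_1,\dots,v_k)=\sum_{\ell(\lambda)\le k}\det\big(v_i(z^{\lambda_j+k-j})\big)\,S_\lambda .
\end{equation}

\begin{thm}[Sato; see \cite{Sato,MJD} and {\cite[Section 2.1]{HL}}]\label{sato}
The set $\T$ consists of the polynomials $\tau_1(v_1,\dots,v_k)$ with $k\ge1$ and $v_i\in V$. If $\sum_\lambda c_\lambda S_\lambda\in\T$ and $c_\emptyset\neq0$, then for $\lambda=(a_1,\dots,a_r|b_1,\dots,b_r)$ in Frobenius notation,
\begin{equation}\label{giam}
c_\emptyset^{\,r-1}c_\lambda=\det\big(c_{(a_i|b_j)}\big)_{1\le i,j\le r}.
\end{equation}
\end{thm}

The $\pi$-type Fermions of \cite{WL} are the conjugates of the usual Fermions by $L_\pi^\perp$, and the $\pi$-type KP hierarchy is their bilinear equation. By \cite[Proposition 5.3]{WL}, its set of solutions in $B$ is $L_\pi^\perp\T$. The same construction works for any symbol.

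\begin{dfn}
Put $\T(G)=G^\perp\T$ and $\T_\pi=\T(L_\pi)$. A \emph{change of times} is an automorphism $\phi$ of the $\C$-algebra $B$. Two hierarchies $\T(G)$ and $\T(H)$ are \emph{equivalent} if $\phi(\T(G))=\T(H)$ for some change of times $\phi$.
\end{dfn}

Thus $\T(G)$ is the set of all polynomials \eqref{tau}. A change of times is not assumed to be linear, triangular or of bounded degree.

Call $f\in z\C[[z]]$ a \emph{local parameter} if $f'(0)\ne0$. Its Grunsky coefficients $g_{mn}$ define a symbol $K_f$:
\[
\log\frac{f(z)-f(w)}{f'(0)(z-w)}=\sum_{m,n\ge0}g_{mn}z^mw^n,\qquad
K_f=\exp\Big(\frac12\sum_{m,n\ge1}g_{mn}p_mp_n\Big).
\]
For $\eps=\pm1$, let $\phi_{\eps,f}$ be the triangular linear change of times given by
\[
\phi_{\eps,f}(\xi(z))=\eps\,\xi(f(z)).
\]
Write $f^n=\sum_mf_{nm}z^m$, and let $H^{\eps,f}$ be obtained from $H$ by $p_n\mapsto\eps\sum_mf_{nm}p_m$.

\begin{prp}[compare {\cite[Theorem 2.5]{Kaz}}]\label{cov}
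If $G\sim H$, then $\T(G)=\T(H)$; in particular, translations preserve every $\T(G)$. Moreover,
\[
\phi_{\eps,f}\big(\T(K_fH^{\eps,f})\big)=\T(H).
\]
\end{prp}

\begin{proof}
Multiplication by an invertible series $a(z)$ and the substitution $z\mapsto f(z)$ both induce bijections of $V$. So the set of polynomials \eqref{tau} does not change if the generating series is multiplied by $\prod_ia(z_i)$, or if each $z_i$ is replaced by $f(z_i)$. This proves the first assertion.

By the definition of $K_f$, we have $\Delta(f(Z))=\Delta(Z)K_f[Z]\prod_ia_k(z_i)$ for an invertible series $a_k$. Also $H[f(Z)]=H^{1,f}[Z]$. Therefore $\T(H)$ is produced by the series
\[
\Delta(Z)\,K_f[Z]\,H^{1,f}[Z]\,e^{\xi(f(Z))}=\phi_{1,f}\big(\Delta(Z)\,(K_fH^{1,f})[Z]\,e^{\xi(Z)}\big),
\]
which settles the case $\eps=1$. The reflection $\iota:x\mapsto-x$ preserves \eqref{kp}, and it conjugates $H(\partial)$ to $H(-\partial)$. Since $\phi_{-1,f}=\iota\phi_{1,f}$, the case $\eps=-1$ follows.
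\end{proof}

\section{Classification of $\pi$-type KP hierarchies}\label{s4}

We will show that Proposition \ref{cov} accounts for all equivalences. We first decide when two hierarchies are equal.

\begin{lem}\label{rigid}
We have $\T(G)=\T(H)$ if and only if $G\sim H$.
\end{lem}

\begin{proof}
One direction is in Proposition \ref{cov}. Suppose that $\T(G)=\T(H)$ and put $F=G/H$, so that $F^\perp\T=\T$. Fix nonnegative integers $\alpha_1,\dots,\alpha_r$, and choose a diagram $\mu$ with $r$ rows and $\mu_i-\mu_{i+1}>\alpha_i$ for $i\le r$.

If $0\le\beta_i\le\alpha_i$, then $\mu/(\mu-\beta)$ is a horizontal strip. Its skew Schur function is the product $h_\beta$ of complete symmetric functions. Hence the coefficient $c(\beta)$ of $S_{\mu-\beta}$ in $F^\perp S_\mu$ is $\langle F,h_\beta\rangle$, which is the coefficient of $z_1^{\beta_1}\cdots z_r^{\beta_r}$ in $F[Z]$.

On the other hand $F^\perp S_\mu\in\T$, and its part of highest weight is $S_\mu$. By Theorem \ref{sato} and Gaussian elimination, $F^\perp S_\mu=\tau_1(v_1,\dots,v_k)$ with
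\[
v_i\in e_{m_i}+\operatorname{span}(e_m:m<m_i),\qquad m_i=\mu_i+k-i .
\]
Put $\beta_j=0$ for $j>r$. Since $m_j-\beta_j>m_i$ for $i>j$, the determinant in \eqref{minor} is triangular, and
\[
c(\beta)=\prod_iv_i(z^{m_i-\beta_i}).
\]
Taking $\beta$ with only its $i$th entry nonzero shows that $v_i(z^{m_i-\alpha_i})$ is the coefficient of $z^{\alpha_i}$ in $F[z]$. Taking $\beta=\alpha$, which was arbitrary, we get $F[Z]=\prod_iF[z_i]$ for every alphabet. This means that $F\sim1$.
\end{proof}

Let $\Hk\subset B$ be the span of $1$ and the hook functions $S_{(a|b)}$. Every $\T(G)$ determines this same space.

\begin{lem}\label{lines}
For each symbol $G$, the space $\Hk$ is spanned by the polynomials $u$ such that $1+su\in\T(G)$ for all $s\in\C$.
\end{lem}

\begin{proof}
Let $G=1$. In $\tau_1(e_{k-1},\dots,e_0)=1$ with $k>b$, replace $e_{k-1-b}$ by $e_{k-1-b}+(-1)^bs\,e_{k+a}$. This shows that $1+sS_{(a|b)}\in\T$. The constant $u=1$ also has the stated property.

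Conversely, suppose that $1+s\sum_\lambda u_\lambda S_\lambda\in\T$ for all $s$. For $r\ge2$ the left side of \eqref{giam} is $su_\lambda+O(s^2)$ and the right side is $O(s^2)$. So $u_\lambda=0$ unless $\lambda$ is a hook or empty.

Skewing a hook function gives an element of $\Hk$. Thus $G^\perp$ and its inverse preserve $\Hk$ and fix $1$, and the general case follows.
\end{proof}

\begin{prp}\label{aut}
If a change of times $\phi$ satisfies $\phi(\Hk)\subset\Hk$, then
\begin{equation}\label{form}
\phi(\xi(z))=\eps\,\xi(f(z))+c(z)
\end{equation}
for a sign $\eps$, a local parameter $f$ and a series $c\in z\C[[z]]$.
\end{prp}

\begin{proof}
Write $\phi(\xi(z))=\eta(z)+c(z)$, where $\eta$ vanishes at $x=0$, and put $u=\eta(z)-\eta(w)$. By \eqref{hook}, all coefficients of $e^u$ lie in $\Hk$. By \eqref{eigen} and \eqref{hook}, every $P\in\hat\Lambda$ with $P[z-w]=0$ annihilates $\Hk$. Hence
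\begin{equation}\label{kill}
P[z-w]=0\quad\Longrightarrow\quad P^\perp e^u=0 .
\end{equation}

\emph{Step 1: $\eta$ is linear in $x$.} Take any polynomial $a\in z\C[z]$, and let $D_j$ be obtained from $a^j$ by replacing each $z^n$ with $\partial_n$. Then $D_j$ multiplies $e^{\xi(z)-\xi(w)}$ by $a(z)^j-a(w)^j$. The identity
\begin{equation}\label{quartic}
(X-Y)^4+3(X^2-Y^2)^2-4(X-Y)(X^3-Y^3)=0
\end{equation}
and \eqref{kill} show that $D=D_1^4+3D_2^2-4D_1D_3$ annihilates $e^u$. Exchanging $z$ and $w$, we see that it annihilates $e^{-u}$ too. Therefore
\[
0=\tfrac12\big(e^{-u}De^u-e^uDe^{-u}\big)=Du+6(D_1u)^2D_1^2u .
\]
The last term is divisible by $(z-w)^3$. Dividing by $z-w$ and putting $w=z$ gives $\frac{d}{dz}D\eta(z)=0$. So $Du=0$, and then $(D_1u)^2D_1^2u=0$. The ring $B[[z,w]]$ is a domain, so $D_1^2u=0$, and $w=0$ gives $D_1^2\eta=0$. As $a$ is arbitrary, all second derivatives of $\eta$ in $x$ vanish. Thus
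\[
\eta(z)=\sum_{n\ge1}x_nA_n(z),\qquad A_n\in z\C[[z]].
\]
Each coefficient of $\eta$ is a polynomial, so the order of $A_n$ tends to infinity. These coefficients generate $B$, so no $A_n$ is zero.

\emph{Step 2: $A_n=\eps f^n$.} Put $\delta_n=A_n(z)-A_n(w)$. Now \eqref{kill} says that every polynomial relation among the quantities $z^n-w^n$ holds for the $\delta_n$. In particular,
\[
(2\delta_1)^n\delta_n=(\delta_2+\delta_1^2)^n-(\delta_2-\delta_1^2)^n .
\]
Divide by $(z-w)^{n+1}$ and put $w=z$. The result is
\[
A_n'=nf^{n-1}A_1',\qquad\text{where } f=\frac{A_2'}{2A_1'}\in\C((z)).
\]
Since the order of $A_n$ tends to infinity, $f\in z\C[[z]]$. Next, \eqref{quartic} gives
\[
\delta_1^4=4\delta_1\delta_3-3\delta_2^2=6\int_w^z\!\!\int_w^z\big(f(s)-f(t)\big)^2A_1'(s)A_1'(t)\,ds\,dt .
\]
Dividing by $(z-w)^4$ and putting $w=z$, we get $(A_1')^4=(f')^2(A_1')^2$. So $A_1'=\eps f'$ for a sign $\eps$, and $A_n=\eps f^n$ for all $n$. Finally $f'(0)\ne0$, since otherwise $\phi(x_1)$ would be constant.
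\end{proof}

\begin{thm}\label{general}
Let $G$ and $H$ be symbols. A change of times $\phi$ carries $\T(G)$ onto $\T(H)$ if and only if it has the form \eqref{form} and
\[
G\sim K_f\,H^{\eps,f}.
\]
In particular, $\T(G)$ is equivalent to the KP hierarchy if and only if $G\sim K_f$ for some local parameter $f$.
\end{thm}

\begin{proof}
A change of times is a linear map that fixes $1$. If it carries $\T(G)$ onto $\T(H)$, then it preserves $\Hk$ by Lemma \ref{lines}, and so it has the form \eqref{form}. A map of that form is $\phi_{\eps,f}$ composed with a translation. By Proposition \ref{cov} it carries $\T(K_fH^{\eps,f})$ onto $\T(H)$. It remains to apply Lemma \ref{rigid}.
\end{proof}

We now specialize to the symbols $L_\pi$.

\begin{thm}\label{class}
Let $\pi$ and $\rho$ be Young diagrams.
\begin{enumerate}
\item[(i)] If $|\pi|\le1$, then $\T_\pi=\T$.
\item[(ii)] We have $\T_{(2)}=\T_{(1,1)}\ne\T$. A polynomial $\tau(x)$ lies in $\T_{(2)}$ if and only if it is a KP tau function in the times $t_n$ defined by
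\begin{equation}\label{jouk}
\sum_{n\ge1}x_nz^n=\sum_{n\ge1}t_n\Big(\frac{z}{1+z^2}\Big)^n .
\end{equation}
\item[(iii)] Let $d=|\pi|\ge3$. Then $\T_\pi$ and $\T_\rho$ are equivalent if and only if $\rho=\pi$, or $d$ is even and $\rho=\pi'$. The equivalences are exactly the maps
\[
x_n\mapsto\eps\,\zeta^nx_n+c_n,\qquad \zeta^d=1,\quad c_n\in\C,
\]
where either $\eps=1$ and $\rho=\pi$, or $\eps=-1$, $d$ is even and $\rho=\pi'$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) holds because $L_{(1)}\sim1$. For $f=z/(1+z^2)$ we have
\[
\frac{f(z)-f(w)}{z-w}=\frac{1-zw}{(1+z^2)(1+w^2)},\qquad K_f=\exp\Big(-\sum_{n\ge1}\frac{p_n^2}{2n}\Big).
\]
The two diagrams with two boxes have $s_\pi[p_n]=\frac12(p_n^2\pm p_{2n})$. So $L_{(2)}\sim L_{(1,1)}\sim K_f\not\sim1$, and (ii) follows from Theorem \ref{general} and Lemma \ref{rigid}.

For (iii) we must solve $L_\pi\sim K_fL_\rho^{\eps,f}$. The series $\log K_f$ has degree at most $2$, and the substitution $H\mapsto H^{\eps,f}$ preserves degrees. Hence $|\rho|=d$, and $\log L_\pi$ and $\log L_\rho^{\eps,f}$ have the same part of degree $d$. View this part as a symmetric $d$-linear form, and replace $p_m$ in its $i$th argument by $z_i^m$. By \eqref{top} we obtain
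\begin{equation}\label{polar}
\dim\pi\sum_{n\ge1}\frac{(z_1\cdots z_d)^n}{n}=\eps^d\dim\rho\sum_{n\ge1}\frac{(f(z_1)\cdots f(z_d))^n}{n}.
\end{equation}
The coefficient of $z_2\cdots z_d$, as a series in $z_1$, shows that $f(z)=\zeta z$ for a constant $\zeta$. The terms $n=1,2$ of \eqref{polar} then give $\zeta^d=1$ and $\dim\pi=\eps^d\dim\rho$. So $\eps^d=1$.

For such $\eps$ and $f$ we have $K_f=1$. All weights in $L_\rho$ are multiples of $d$, and $p_n\mapsto-p_n$ sends $s_\rho$ to $(-1)^ds_{\rho'}$. Therefore $L_\rho^{\eps,f}=L_\sigma$, where $\sigma=\rho$ if $\eps=1$, and $\sigma=\rho'$ if $\eps=-1$. The remaining condition is $L_\pi\sim L_\sigma$, which holds if $\sigma=\pi$. Conversely, in weight $d$ it says that $s_\pi-s_\sigma\in\C p_d$. But $p_d$ is an alternating sum of $d\ge3$ distinct hook functions, so $\sigma=\pi$.
\end{proof}

As an example, take $\pi=(2)$. The substitution \eqref{jouk} begins with $x_1=t_1$, $x_2=t_2$, $x_3=t_3-t_1$. Let $\tau_0=\sum_{\lambda\subset(2,2)}c_\lambda S_\lambda$. Then
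\[
(L_{(2)}^\perp\tau_0)(x)=\tau_0(x)-c_2-c_{21}S_1(x)-c_{22}S_2(x)=\tau_0(t)-c_2+c_{22}S_{11}(t).
\]
The coefficients change by $c_\emptyset\mapsto c_\emptyset-c_2$ and $c_{11}\mapsto c_{11}+c_{22}$. As expected, this preserves the Pl\"ucker form $c_\emptyset c_{22}-c_1c_{21}+c_2c_{11}$.

\section{Interpolation by $\pi$-type tau functions}\label{s5}

An ideal of finite codimension in $B$ records finitely many derivatives at finitely many points, without reference to coordinates.

\begin{dfn}
We say that $\T_\pi$ \emph{interpolates modulo} an ideal $I\subset B$ if it contains a linear subspace $E$ with $B=E\oplus I$.
\end{dfn}

In that case every polynomial is congruent modulo $I$ to a $\pi$-type tau function, which can be chosen to depend linearly on the data.

\begin{thm}\label{interp}
Let $I\subset B$ be an ideal of finite codimension $N\ge1$.
\begin{enumerate}
\item[(i)] If $d=|\pi|\ge3$, then $\T_\pi$ interpolates modulo $I$. The space $E$ can be chosen in the span of the $S_\lambda^\pi$ with at most $(d-2)N^3$ rows.
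\item[(ii)] If $|\pi|=2$ and $x_n\in I$ for all large $n$, then $\T_\pi$ interpolates modulo $I$.
\end{enumerate}
For suitable $I$, interpolation fails in (i) if $|\pi|\le2$, and in (ii) if $|\pi|\le1$.
\end{thm}

The idea is to take the forms in \eqref{tau} to be sums of evaluations, placed so that the zeros of $\Delta(Z)L_\pi[Z]$ remove all unwanted terms. Since $e^{\xi(z)}$ need not converge modulo $I$, we first give a meaning to these evaluations.

Put $A=B/I$, and let $\gamma(z)\in A[[z]]$ be the image of $e^{\xi(z)}$. It is invertible, its constant term is $1$, and its coefficients generate $A$. Let $R\subset\C[[z]]$ be a subalgebra that contains $z$ and the coordinates of $\gamma(z)$ in a basis of $A$. Because $L_\pi[Z]$ is a polynomial,
\[
\Omega=\Delta(Z)L_\pi[Z]\,\gamma(z_1)\cdots\gamma(z_k)
\]
belongs to $A\otimes R^{\otimes k}$. For arbitrary linear forms $v_i$ on $R$, set
\[
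\Theta(v_1,\dots,v_k)=(v_1\otimes\dots\otimes v_k)\,\Omega\in A .
\]
An algebra homomorphism $y:R\to\C$ gives values $z(y)\in\C$ and $\gamma(y)\in A$. For homomorphisms $y_1,\dots,y_k$,
\begin{equation}\label{char}
\Theta(y_1,\dots,y_k)=\Delta(Z)L_\pi[Z]\,\gamma(y_1)\cdots\gamma(y_k),\qquad Z=(z(y_1),\dots,z(y_k)).
\end{equation}

\begin{lem}\label{transfer}
Suppose that $v_1,\dots,v_{k-1},w_1,\dots,w_N$ are linear forms on $R$ such that the elements $\Theta(v_1,\dots,v_{k-1},w_b)$, $1\le b\le N$, form a basis of $A$. Then $\T_\pi$ interpolates modulo $I$, with $E$ in the span of the $S_\lambda^\pi$ with at most $k$ rows.
\end{lem}

\begin{proof}
The element $\Omega$ lies in $A\otimes R_0^{\otimes k}$ for a finite-dimensional subspace $R_0\subset R$. For large $M$ we have $R_0\cap z^M\C[[z]]=0$. So each linear form $v$ on $R$ agrees on $R_0$ with some $\tilde v\in V$. By \eqref{tau}, the polynomial $\tau_{L_\pi}(\tilde v_1,\dots,\tilde v_{k-1},\tilde w_b)$ reduces modulo $I$ to $\Theta(v_1,\dots,v_{k-1},w_b)$. Let $E$ be the span of these $N$ polynomials. It is a complement of $I$, and it lies in $\T_\pi$ because \eqref{tau} is linear in its last argument. The bound on the rows follows from \eqref{minor}.
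\end{proof}

We will also use the following fact.
\begin{quote}
$(*)$\quad If the span $U$ of a subset of $A$ contains $1$ and generates $A$, then $A$ has a basis whose members are products of $N$ elements of the subset.
\end{quote}
Indeed, the chain $U\subset U^2\subset\cdots$ increases strictly until it reaches $A$, so $U^N=A$.

\begin{proof}[Proof of Theorem \ref{interp}]
\emph{Part (i).} Let $R$ be generated by $z$ and the coordinates of $\gamma(z)$ and $\gamma(z)^{-1}$. This is a finitely generated domain, so its homomorphisms to $\C$ form an irreducible affine variety $Y$. Every $\gamma(y)$ is a unit of $A$. The function $z$ is not constant on $Y$, so $z(Y)$ omits only finitely many complex numbers.

By the Nullstellensatz, a linear form on $A$ vanishes on all $\gamma(y)$ exactly when it vanishes on all coefficients of $\gamma(z)$. Hence the span of the $\gamma(y)$ contains $1$ and generates $A$. By $(*)$, the condition that
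\begin{equation}\label{basis}
\Gamma_b=\prod_{j=1}^N\gamma(y_{j,b}),\qquad 1\le b\le N,
\end{equation}
be a basis of $A$ defines a nonempty Zariski open set of points $(y_{j,b})\in Y^{N^2}$. By Chevalley's theorem, its image under $z$ contains a nonempty Zariski open set $O\subset\C^{N^2}$.

Call a triple $e=(j,a,b)$ with $1\le j<N$, $1\le a,b\le N$ and $a\ne b$ an \emph{edge}. Introduce variables $z_{j,b}$ for $1\le j,b\le N$, and variables $u_{e,1},\dots,u_{e,d-2}$ for each edge. There is at least one of the latter for each edge because $d\ge3$. Let $\mathbb T$ be the set of their nonzero complex values that satisfy
\begin{equation}\label{rel}
r_e:=z_{j,a}\,z_{N,b}\,u_{e,1}\cdots u_{e,d-2}=1\qquad\text{for every edge } e=(j,a,b).
\end{equation}
We can solve these equations for the $u_{e,d-2}$, so $\mathbb T$ is a torus on which all the other variables are free coordinates. It follows that a Laurent monomial equals $1$ on $\mathbb T$ only if it is $\prod_er_e^{n_e}$, where $n_e$ is its exponent of $u_{e,d-2}$. Its degree is then $d\sum_en_e$. This has three consequences.
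\begin{itemize}
\item If a monomial of degree $d$ with nonnegative exponents equals $1$ on $\mathbb T$, then it is one of the $r_e$.
\item No variable is constant on $\mathbb T$, since $1$ is not a multiple of $d$.
\item No two variables agree on $\mathbb T$. Otherwise their ratio would be $r_e/r_{e'}$ for two distinct edges, and would also be $u_{e,d-2}/u_{e',d-2}$. This is impossible, because distinct edges involve distinct pairs of $z$-variables.
\end{itemize}
Since $\mathbb T$ is irreducible, it has a point with the following properties: the values of the variables are pairwise distinct and lie in $z(Y)$; the $r_e$ are the only monomials of degree $d$ with value $1$; and $(z_{j,b})\in O$. Lift these values to points $y_{j,b}$ and $y_{e,s}$ of $Y$, in such a way that \eqref{basis} is a basis.

For the fixed forms in Lemma \ref{transfer} we take all the homomorphisms $y_{e,s}$, together with the $N-1$ sums
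\[
\sum_{a=1}^Ny_{j,a},\qquad 1\le j<N,
\]
formed as sums of linear forms on $R$. For the last form we take $w_b=y_{N,b}$. Expanding $\Theta$ gives one term \eqref{char} for each choice of $a_1,\dots,a_{N-1}$. Its alphabet consists of all the $u_{e,s}$ and of $z_{1,a_1},\dots,z_{N-1,a_{N-1}},z_{N,b}$.

Suppose that $a_j\ne b$ for some $j$. Then the alphabet contains the $d$ letters of $r_e$ for $e=(j,a_j,b)$. Their positions are distinct, so they fill a semistandard tableau of shape $\pi$. Thus $1-r_e=0$ is a factor of $L_\pi[Z]$, and the term vanishes.

If all $a_j=b$, then the letters are distinct and no $r_e$ can be formed from them. So $\Delta(Z)L_\pi[Z]\ne0$. Consequently
\[
\Theta(\dots,w_b)=C_b\,\Gamma_b\prod_{e,s}\gamma(y_{e,s}),\qquad C_b\in\C^\times .
\]
The product is a unit that does not depend on $b$, so these $N$ elements form a basis of $A$. The number of arguments is $k=N+(d-2)N(N-1)^2\le(d-2)N^3$. Lemma \ref{transfer} now proves (i).

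\medskip
\emph{Part (ii).} By Theorem \ref{class} we may take $\pi=(1,1)$. Then
\[
\Delta(Z)L_\pi[Z]=\prod_{i<j}(z_i-z_j)(1-z_iz_j).
\]
For nonzero letters, this vanishes exactly when two letters have the same value of $z+z^{-1}$.

Suppose that $x_n\in I$ for $n>m$, and write $\bar x_n$ for the class of $x_n$. The series $\gamma(z)=\exp(\sum_{n\le m}\bar x_nz^n)$ is entire. We take $R$ to be the algebra of entire functions, and denote evaluation at $a\in\C$ by $\ev(a)$.

Put $\beta(z)=\gamma(z^{-1})\gamma(z)^{-1}$ for $z\ne0$. Then $\beta(1)=1$. The algebra generated by the values of $\beta$ contains $\beta(z)^{-1}=\beta(z^{-1})$, and being finite dimensional it contains $\beta'(z)$. So it contains
\[
z\beta'(z)\beta(z)^{-1}=-\sum_{n\le m}n\bar x_n(z^n+z^{-n})
\]
for all $z\neq0$, and therefore equals $A$. By $(*)$ there are nonzero numbers $a_{b,j}$, with $1\le b\le N$ and $0\le j\le N+1$, such that
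\[
\Gamma_b=\gamma(a_{b,N+1}^{-1})\prod_{j=1}^N\beta(a_{b,j}),\qquad 1\le b\le N,
\]
is a basis of $A$; one may take all $a_{b,0}$ and $a_{b,N+1}$ equal to $1$. After a small perturbation this is still a basis, and the numbers $a_{b,j}+a_{b,j}^{-1}$ are pairwise distinct.

With a parameter $s$, take the fixed forms
\[
v_{c,j}=\ev(a_{c,j-1})+s\,\ev(a_{c,j}^{-1}),\qquad 1\le c\le N,\quad 1\le j\le N+1,
\]
and the last form $w_b=\ev(a_{b,0})$. Consider a nonzero term in the expansion of $\Theta(\dots,w_b)$. The letter $a_{b,0}$ is already present, so $v_{b,1}$ must contribute $a_{b,1}^{-1}$. Then $v_{b,2}$ must contribute $a_{b,2}^{-1}$, and so on up to $v_{b,N+1}$.

The lowest power of $s$ is therefore $s^{N+1}$. It occurs only when every $v_{c,j}$ with $c\ne b$ contributes its first letter. In that term the values of $z+z^{-1}$ are distinct, so
\[
\lim_{s\to0}s^{-N-1}\Theta(\dots,w_b)=C_b\,\Gamma_b\prod_{c=1}^N\prod_{j=0}^N\gamma(a_{c,j}),\qquad C_b\in\C^\times .
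\]
These limits form a basis of $A$. Hence so do the elements $\Theta(\dots,w_b)$ for small $s\ne0$, and Lemma \ref{transfer} proves (ii).

\medskip
\emph{Sharpness.} Let $I_4$ be the ideal spanned by the monomials of weight greater than $4$. By \eqref{giam} for $\lambda=(2,2)$, no element of $\T$ is congruent to $1+S_{22}$ modulo $I_4$. This settles $|\pi|\le1$. For $|\pi|=2$, transport $I_4$ by the change of times \eqref{jouk}.
\end{proof}

\begin{cor}\label{noeq}
Let $D_1,\dots,D_m$ be derivations of $B$, let $c^{(1)},\dots,c^{(q)}$ be complex sequences, and let $n\ge0$. For $\tau\in B$, denote by $J(\tau)$ the list of numbers
\[
(D_{i_1}\cdots D_{i_s}\tau)(c^{(j)}),\qquad 0\le s\le n,\quad 1\le j\le q .
\]
If $|\pi|\ge3$, then $J(\T_\pi)=J(B)$. So any relation among these numbers that holds for all $\pi$-type tau functions holds for all polynomials. The same is true for $|\pi|=2$ if $D_i=\partial_i$ and each $c^{(j)}$ has finitely many nonzero entries.
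\end{cor}

\begin{proof}
The kernel of $J$ has finite codimension, and it is an ideal by the Leibniz rule. In the second case it contains $x_l$ for all large $l$. Apply Theorem \ref{interp}.
\end{proof}

In particular, for $|\pi|\ge2$ every polynomial of weight at most $n$ is the part of weight at most $n$ of a $\pi$-type tau function. So $\T_\pi$ is dense in $\C[[x_1,x_2,\dots]]$, and the infinite order of the equations in \cite[Proposition 5.5]{WL} cannot be avoided. For $|\pi|\ge3$ the values of $\tau$ at any finite set of distinct points are arbitrary, so there is no analogue of the Fay identity either.

For $|\pi|=2$, equations of finite order do exist along infinite combinations of the $\partial_n$. By \eqref{jouk},
\[
\nabla_n:=\frac{\partial}{\partial t_n}=\sum_{j\ge0}(-1)^j\binom{n+j-1}{j}\partial_{n+2j},
\]
and for every nonzero $\tau\in\T_\pi$ the function $u=2\nabla_1^2\log\tau$ solves the KP equation
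\[
3\nabla_2^2u=\nabla_1\big(4\nabla_3u-6u\nabla_1u-\nabla_1^3u\big).
\]

\begin{rmk}
Theorem \ref{class} concerns polynomial changes of times. For $|\pi|\ge3$, the inequivalence with KP persists under formal changes of variables and gauge factors. Let $t\mapsto x(t)$ be a formal map in $t=(t_1,\dots,t_m)$ whose differential at $0$ is injective, and let $g(t)$ be an invertible series. The homomorphism $B\to\C[[t]]/(t)^{n+1}$ given by $\tau\mapsto\tau(x(t))$ is onto. By Theorem \ref{interp}, the functions $g(t)\tau(x(t))$ with $\tau\in\T_\pi$ have arbitrary jets of order $n$ at $0$, for every $n$. So no such transformation makes them all satisfy the KP equation, or any other nontrivial partial differential equation of finite order.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{FJKW} B. Fauser, P. D. Jarvis, R. C. King, B. G. Wybourne, New branching rules induced by plethysm, J. Phys. A 39 (2006).

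\bibitem{FJK1} B. Fauser, P. D. Jarvis, R. C. King, Plethysms, replicated Schur functions and series, with applications to vertex operators, J. Phys. A 43 (2010), arXiv:1006.4266.

\bibitem{FJK2} B. Fauser, P. D. Jarvis, R. C. King, Plethystic vertex operators and boson-fermion correspondences, J. Phys. A 49 (2016), arXiv:1606.01695.

\bibitem{HL} J. Harnad, E. Lee, Symmetric polynomials, generalized Jacobi-Trudi identities and $\tau$-functions, J. Math. Phys. 59 (2018), arXiv:1304.0020.

\bibitem{JN} N. Jing, B. Nie, Vertex operators, Weyl determinant formulae and Littlewood duality, arXiv:1308.2792.

\bibitem{Kaz} M. Kazarian, KP hierarchy for Hodge integrals, Adv. Math. 221 (2009), arXiv:0809.3263.

\bibitem{Kh} S. Kharchev, Kadomtsev-Petviashvili hierarchy and generalized Kontsevich model, arXiv:hep-th/9810091.

\bibitem{Li} C. Li, Plethystic B-type KP and universal character hierarchies, J. Algebraic Combin. 55 (2022).

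\bibitem{Mac} I. G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed., Oxford University Press, 1995.

\bibitem{MJD} T. Miwa, M. Jimbo, E. Date, Solitons: Differential Equations, Symmetries and Infinite Dimensional Algebras, Cambridge University Press, 2000.

\bibitem{Sato} M. Sato, Soliton equations as dynamical systems on infinite dimensional Grassmann manifolds, RIMS K\^oky\^uroku 439 (1981), 30--46.

\bibitem{SWC} L. Shi, N. Wang, M. Chen, The orthogonal and symplectic Schur functions, vertex operators and integrable hierarchies, J. Nonlinear Math. Phys. 28 (2021).

\bibitem{WL} N. Wang, C. Li, $\pi$-type Fermions and $\pi$-type KP hierarchy, arXiv:1907.04226.

\end{thebibliography}

\end{document}
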